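\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ip}{I_{\rm per}}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Convergence rates of supercell calculations\\ in gapped phases of interacting electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

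\begin{abstract}
We consider interacting electrons on a lattice of any dimension, and compare the exact many-body ground state of a periodic supercell with that of the infinite crystal. We prove that, inside any gapped phase with bounded ground state degeneracy, the energy per cell, the reduced density matrices and the Green functions converge faster than any power of the size of the supercell. For finite-range interactions, the rate is a stretched exponential. The coupling is not assumed to be weak, and no deformation to a solvable model is required. The method also shows that a degeneracy which is stable under local perturbations must be topological.
\end{abstract}

\section{Introduction}

Most calculations of the electronic structure of a crystal are performed on a supercell, made of $L^d$ unit cells with periodic boundary conditions. In a mean-field model, Bloch theory turns the resulting error into a quadrature error on the Brillouin zone~\cite{MP}. Gontier and Lahbabi~\cite{GL} used this to prove that the error is exponentially small for insulators in the reduced Hartree-Fock model, and they expected similar results for more elaborate models. Methods for correlated electrons rely on the same expectation. However, the many-body problem does not decompose over the Brillouin zone, and the argument of~\cite{GL} is not available.

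Let $E_{L,1}$ be the ground state energy of a short-range lattice Hamiltonian in the supercell of size $L$, and let $\Ip$ be the energy per cell of the infinite crystal. Cutting the bonds across the boundary gives $L^{-d}E_{L,1}-\Ip=O(L^{-1})$. This is optimal in general, as an antiferromagnet with odd $L$ shows. A spectral gap is widely believed to make the error exponentially small (see~\cite{Luscher} for the perturbative picture). The rigorous results known to us require a gapped path to a system for which the answer is evident. Huang~\cite{Huang} obtains an almost exponential rate when the Hamiltonian can be deformed into a decoupled one, that is, in the trivial phase. Wang, Foss-Feig and Hazzard~\cite{WFH} obtain an exponential rate when the gap stays open while the boundary bonds are switched off, which excludes protected edge modes. Thermodynamic limits near frustration-free models are studied in~\cite{NSY2}, and the dependence on a boundary twist at fixed $L$ in~\cite{Watanabe}. The difficulty in the general case is that two supercells of different sizes are not related by a weak or local perturbation. The strongest structural consequence of a gap alone that we know of, the area law of~\cite{OpenAI}, is limited to two dimensions.

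Our main result covers all gapped phases with bounded degeneracy, in all dimensions. If the supercells have a uniform gap which survives weak periodic perturbations, then
\begin{equation}\label{eq:intro}
 \forall N\in\mathbb N,\quad \left|L^{-d}E_{L,1}-\Ip\right|\le C_N L^{-N},
\end{equation}
and the right-hand side can be replaced by $C\exp(-cL^{\theta})$, with $\theta>0$, for finite-range interactions. The same bounds hold for reduced density matrices and Green functions. Stability of the gap is only used through a weaker property of the infinite crystal, which is a quantitative absence of first-order transition. As a consequence, the gap alone implies~\eqref{eq:intro} outside a meagre set of interactions.

The proof combines two estimates. The first one is a rigidity property: two gapped ground states of the same interaction are either almost equal on a ball, or distinguishable with probability of order one on the ball of twice the radius. The second one is variational: if they were distinguishable on a ball of radius $r$, then the observable which distinguishes them could be added to the Hamiltonian, and would separate the two energies per cell by an inverse power of $r$. This contradicts the elementary $O(L^{-1})$ bound as long as $r\le cL^\theta$. Several tools are classical: Lieb-Robinson bounds~\cite{LR,NSY1}, the energy filter of Hastings and Kitaev~\cite{Hastings,Kitaev}, the description of ground states as tangents to the energy~\cite{Israel}, and double commutator estimates~\cite{HL}. What is new, to our knowledge, is the rigidity property and its use to amplify a crude bound.

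We do not obtain a purely exponential rate, and we do not prove that the gap alone suffices for every interaction. We also leave out unscreened Coulomb forces, for which correlated models are expected to have algebraic errors~\cite{Chiesa,XL}.

Section~\ref{sec:models} describes the models, and Section~\ref{sec:results} states the results. Section~\ref{sec:tools} gathers preliminary estimates. Rigidity is proved in Section~\ref{sec:rigid}, the convergence rates in Section~\ref{sec:rates}, and the results on stable gaps in Section~\ref{sec:stable}. Section~\ref{sec:examples} illustrates the assumptions.

\section{Presentation of the models}\label{sec:models}

The unit cells are labelled by $\Z^d$, $d\ge1$, and each of them carries $\nu$ spin-orbitals. For a set of cells $X$, we denote by $\fA(X)$ the algebra generated by the fermionic creation and annihilation operators in $X$. The translation by $x$ is written $\tau_x$, distances are measured in the sup norm, and $B_r:=\{x\in\Z^d,\ |x|_\infty\le r\}$.

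We fix a closed subgroup $G$ of $U(\nu)$ containing $-1$, which acts on all cells simultaneously and describes the internal symmetries. For instance, $G=U(1)$ expresses the conservation of the number of electrons. Let $\cA_r$ be the algebra of $G$-invariant elements of $\fA(B_r)$, and let $\cA_r^1$ be the set of its self-adjoint elements of norm at most $1$. Invariant elements are even, hence commute with all operators of disjoint support. Everything below also holds for quantum spins, with the same proofs.

An \emph{interaction} is a sequence $\Phi=(\Phi_j)_{j\ge1}$ with $\Phi_j=\Phi_j^*\in\cA_j$, such that
\[
 \forall p\ge 0,\quad \|\Phi\|_p:=\sum_{j\ge1}j^p\|\Phi_j\|<\infty .
\]
These norms make the set $\cB$ of interactions a Fr\'echet space. The chemical potential is included in $\Phi_1$. Multi-band Hubbard models, with or without screened Coulomb forces, are of this form. For a self-adjoint $A\in\cA_r$, we write $\Phi+A$ for the interaction in which $\Phi_r$ is replaced by $\Phi_r+A$.

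\subsection{The supercell model}

The supercell is $\Lambda_L:=(\Z/L\Z)^d$. When $2r<L$, we view $\fA(B_r)$ as an algebra of operators on the Fock space of $\Lambda_L$. The supercell Hamiltonian is
\[
 H_L:=\sum_{x\in\Lambda_L}\ \sum_{j<L/2}\tau_x\Phi_j .
\]
Its eigenvalues are $E_{L,1}\le E_{L,2}\le\cdots$, counted with multiplicity, and its dynamics is $\alpha^L_t(A):=\re^{\ri tH_L}A\re^{-\ri tH_L}$. Our first assumption is that the system is an insulator.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\textbf{(A1)} There are an infinite set of sizes $\cL$, an integer $k\ge1$ and $g>0$ such that $E_{L,k+1}-E_{L,k}\ge g$ for all $L\in\cL$.}}
\medskip

We let $P_L$ be the spectral projection on the $k$ lowest eigenvalues, and $\omega_L:=k^{-1}\Tr(P_L\,\cdot\,)$. This state is invariant under translations and under $G$. The basic case is $k=1$. Larger values of $k$ allow for broken symmetries and topological order. We do not assume that the $k$ lowest eigenvalues are close to each other.

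\subsection{The infinite crystal}

A \emph{periodic state} is a state $\rho$ on $\fA(\Z^d)$ which is invariant under translations and under $G$. Its energy per cell is $\rho(\Phi):=\sum_j\rho(\Phi_j)$, and the ground state energy per cell is
\begin{equation}\label{eq:Iper}
 \Ip(\Phi):=\min\left\{\rho(\Phi),\ \rho\text{ periodic}\right\}.
\end{equation}
The minimum is attained by weak-$*$ compactness. The dynamics of the infinite crystal is denoted by $\alpha_t$ (see Lemma~\ref{lem:LR}). Our second assumption involves neither supercells nor spectra.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\textbf{(A2)} There are a periodic state $\omega$ and $q\ge1$ with the following property. For all $\varepsilon>0$, there is $\kappa>0$ such that, for all $r\ge1$, $A\in\cA_r^1$ and $|s|\le\kappa r^{-q}$,
\[
 \left|\Ip(\Phi+sA)-\Ip(\Phi)-s\,\omega(A)\right|\le\varepsilon|s| .
\]}}
\medskip

For fixed $r$, this says that the energy is differentiable with respect to the coupling constants, so that the crystal is not at a first-order transition. Assumption (A2) adds that the admissible strength of a perturbation decreases at most polynomially with its range. It holds in particular if the remainder is bounded by $Cr^qs^2$, that is, if the static susceptibilities grow at most polynomially with $r$.

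\section{Main results}\label{sec:results}

We call a non-increasing function $\eta(r)$ \emph{negligible} if it is $O(r^{-N})$ for all $N$. When $\|\Phi_j\|$ decays exponentially, we also require that $\eta(r)=O(\re^{-c\sqrt r})$ for some $c>0$. When $\Phi$ has finite range, we require that $\eta(r)=O(\re^{-cr})$. The functions dominated by a negligible one are stable under sums, positive powers, multiplication by polynomials and dilations of $r$. The letters $C$, $c$ and $\eta$ stand for constants and negligible functions that may change from line to line. They depend only on $d$, $\nu$, $\Phi$ and the constants in the assumptions. Throughout, $r$ and $L$ are large enough when needed.

We begin with the rigidity property, which uses only the gap. It is proved in Section~\ref{sec:rigid}.

\begin{proposition}[Rigidity of gapped ground states]\label{prop:rigid}
Assume {\rm (A1)}. There is a negligible function $\eta$ such that the following holds for all $r$ and all $L,L'\in\cL$ larger than $2r$. If
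\[
 |\omega_L(\Pi)-\omega_{L'}(\Pi)|<\frac1{2k}\quad\text{for all projections }\Pi\in\cA_r,
\]
then $|\omega_L(A)-\omega_{L'}(A)|\le\eta(r)\|A\|$ for all $A\in\fA(B_{r/2})$.
\end{proposition}

Our main result is the next theorem, whose proof is in Section~\ref{sec:rates}.

\begin{theorem}[Convergence rate of the many-body supercell model]\label{th:main}
Assume {\rm (A1)} and {\rm (A2)}. Then $\omega$ is the unique minimizer of~\eqref{eq:Iper}. There are $c>0$ and a sequence $\epsilon_L$ such that, with $r_L:=\lfloor cL^{1/q}\rfloor$, we have for all large $L\in\cL$:
\begin{itemize}
\item convergence of the energy per cell:
\[
 \forall\, 1\le j\le k,\quad \left|L^{-d}E_{L,j}-\Ip(\Phi)\right|\le\epsilon_L;
\]
\item convergence of the reduced density matrices:
\[
 \forall A\in\fA(B_{r_L}),\quad |\omega_L(A)-\omega(A)|\le\epsilon_L\|A\|;
\]
\item convergence of the Green functions: for all $A,A'\in\fA(B_{r_L})$ and $|t|\le cL^{1/(2q)}$,
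\[
 \left|\omega_L\big(A'\alpha_t^L(A)\big)-\omega\big(A'\alpha_t(A)\big)\right|\le\epsilon_L\|A\|\,\|A'\| .
\]
\end{itemize}
Here $\epsilon_L=O(L^{-N})$ for all $N$. If $\Phi$ decays exponentially, then $\epsilon_L\le C\exp(-cL^{1/(2q)})$. If $\Phi$ has finite range, then $\epsilon_L\le C\exp(-cL^{1/q})$.
\end{theorem}

The first rate is the best possible one in $\cB$, since adding a multiple of the identity to each $\Phi_j$ produces any rapidly decaying error.

We now show that (A2) is automatic when the gap is stable. We say that the gap is \emph{stable} if there are $p\ge0$ and $\kappa_0>0$ such that the inequality in (A1) holds for
\begin{equation}\label{eq:pert}
 H_L+\sum_{x\in\Lambda_L}s_x\,\tau_xA
\end{equation}
whenever $L\in\cL$, $2r<L$, $A\in\cA^1_r$, and the coefficients $s_x$ are all equal and satisfy $|s_x|\le\kappa_0r^{-p}$. We say that it is \emph{strongly stable} if the $s_x$ are also allowed to depend on $x$. The three statements below are proved in Section~\ref{sec:stable}.

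\begin{proposition}\label{prop:stable}
If the gap is stable, then {\rm (A2)} holds with $q=\max(p,2d)$.
\end{proposition}

Fix an infinite set $\cL$. For $n>k$, let $\cG_{k,n}$ be the set of interactions such that $E_{L,k+1}-E_{L,k}\ge1/n$ for all $L\in\cL$ with $L\ge n$. By a \emph{gapped phase}, we mean a connected component of the union of the interiors of these sets.

\begin{corollary}\label{cor:phase}
The conclusions of Theorem~\ref{th:main} hold at every point of every gapped phase. Moreover, there is a meagre subset of $\cB$ outside of which {\rm (A1)}, for the given set $\cL$, implies these conclusions by itself.
\end{corollary}

\begin{remark}
For a finite-range interaction in a gapped phase, with $\cL$ containing an infinite arithmetic progression, an accuracy $\delta$ is reached for $L=O(\log^q(1/\delta))$. Exact diagonalization then takes a time $\exp(O(\log^{qd}(1/\delta)))$. Such a quasi-polynomial bound was obtained for the trivial phase in~\cite{Huang}. The constants depend on $\Phi$, and the asymptotic regime may start very late~\cite{Bausch}.
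\end{remark}

Our last result concerns the individual ground states when $k\ge2$. Bravyi, Hastings and Michalakis~\cite{BHM} and Michalakis and Zwolak~\cite{MZ} deduce the stability of the gap from the local indistinguishability of ground states. The necessity of such a condition is discussed through examples in~\cite{MZ}. We prove that indistinguishability of the supercell ground states is necessary.

\begin{theorem}[A stable degeneracy is topological]\label{th:TQO}
Assume that the gap is strongly stable, and let $q=\max(p,2d)$. Then, with $r_L$ and $\epsilon_L$ of the same form as in Theorem~\ref{th:main}, we have $E_{L,k}-E_{L,1}\le\epsilon_L$ and
\[
 \forall A\in\cA_{r_L},\quad \left\|P_LAP_L-\omega(A)P_L\right\|\le\epsilon_L\|A\| .
\]
\end{theorem}

\section{Elementary comparisons and locality}\label{sec:tools}

No gap is assumed in this section.

\subsection{The $O(L^{-1})$ estimate}

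\begin{lemma}\label{lem:cut}
For every translation-invariant state $\rho_L$ of the supercell, there is a periodic state $\rho$ such that
\begin{equation}\label{eq:cut}
 \forall r<L/2,\ \forall A\in\cA_r,\quad|\rho(A)-\rho_L(A)|\le\frac{4dr}{L}\|A\|,
 \qquad
 \left|\rho(\Phi)-L^{-d}\rho_L(H_L)\right|\le\frac{4d}{L}\|\Phi\|_1 .
\end{equation}
Conversely, for every periodic state $\rho$, there is such a state $\rho_L$. For every fixed $k$,
\begin{equation}\label{eq:crude}
 E_{L,k}-E_{L,1}\le C\qquad\text{and}\qquad\max_{j\le k}\left|L^{-d}E_{L,j}-\Ip(\Phi)\right|\le\frac CL .
\end{equation}
The first bound in~\eqref{eq:crude} also holds for the operator~\eqref{eq:pert}, uniformly for $A\in\cA_r^1$ and $|s_x|\le r^{-d}$.
\end{lemma}

\begin{proof}
We identify $\Lambda_L$ with the box $Q=\{0,\dots,L-1\}^d$. Averaging $\rho_L$ over $G$ does not change its values on invariant operators, and makes it even. We can then form the product of its copies on the boxes $Q+Ly$, $y\in\Z^d$ (see~\cite{AM} for products of even states). Averaging over translations gives a periodic state $\rho$. Conversely, given $\rho$, we restrict it to $\fA(Q)$ and average over the translations of $\Lambda_L$.

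In both cases, the two states differ on $A\in\cA_r$ only through the points $x\in Q$ with $x+B_r\not\subset Q$. Their proportion is at most $2dr/L$, which gives the first bound in~\eqref{eq:cut}. The second one follows by summing over $A=\Phi_j$, and by using $1\le 2j/L$ for $j\ge L/2$. Applying this to minimizers on both sides, we get $|L^{-d}E_{L,1}-\Ip(\Phi)|\le4d\|\Phi\|_1/L$.

Now let $Y$ be a set of $k$ cells, and remove from the Hamiltonian all the terms that meet $Y$. Their sum has norm at most $k3^d\|\Phi\|_d$ for $H_L$, and at most $k3^d(\|\Phi\|_d+1)$ for~\eqref{eq:pert}. What remains commutes with $\fA(Y)$, which is a full matrix algebra of size $2^{\nu k}\ge k$. Its lowest eigenvalue therefore has multiplicity at least $k$, and the min-max principle gives $E_{L,k}-E_{L,1}\le C$.
\end{proof}

\subsection{A local dynamics common to all supercells}

Let $\ell$ be the range of $\Phi$ if it is finite, and $\ell:=\lceil\sqrt r\rceil$ otherwise. We set
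\[
 n:=\left\lfloor\frac r{4\ell}\right\rfloor,\qquad J:=1+9^d\|\Phi\|_{2d},\qquad t_r:=\frac n{2\re^2J}.
\]
Both $\re^{-cn}$ and $\sum_{j>\ell}j^d\|\Phi_j\|$ are bounded by negligible functions of $r$, and $t_r\ge c\sqrt r$. Let $K$ be the sum of the terms $\tau_x\Phi_j$ with $j\le\ell$ and $x+B_j\subset B_r$, and let $\beta_t(A):=\re^{\ri tK}A\re^{-\ri tK}$. This dynamics preserves $\fA(B_r)$ and $\cA_r$, and does not depend on $L$.

\begin{lemma}\label{lem:LR}
For all $L>2r$, $A\in\fA(B_{r/2})$ and $|t|\le t_r$, we have $\|\alpha^L_t(A)-\beta_t(A)\|\le\eta(r)\|A\|$. The same bound holds for $\alpha_t$.
\end{lemma}

\begin{proof}
We recall the argument of Lieb and Robinson~\cite{LR,NSY1}. Take $\|A\|=1$, and write $K=\sum h_Y$, where each $h_Y$ is one of the terms above and $Y=x+B_j$. For $X\subset\Lambda_L$, let $f_X(u)$ be the supremum of $\|[\beta_{\pm u}(Z),A]\|$ over both signs and all even $Z\in\fA(X)$ of norm $1$. Let $K_X$ be the sum of the $h_Y$ that meet $X$. By the Jacobi identity, $F(u)=[\beta_u(Z),A]$ satisfies
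\[
 F'(u)=\ri[\beta_u(K_X),F(u)]-\ri\big[\beta_u(Z),[\beta_u(K_X),A]\big].
\]
The first term preserves the norm, so that, for $u\ge0$,
\[
 f_X(u)\le f_X(0)+2\sum_{Y\cap X\ne\emptyset}\|h_Y\|\int_0^uf_Y .
\]
We have $f_X\le2$, and $f_X(0)=0$ if $X\cap B_{r/2}=\emptyset$. Also, $\sum_{Y\cap X\ne\emptyset}|Y|\,\|h_Y\|\le J|X|$, and each $Y$ has diameter at most $2\ell$. By induction on $m\ge0$, we obtain
\begin{equation}\label{eq:LR}
 f_X(u)\le2|X|\frac{(2Ju)^m}{m!}\quad\text{whenever}\quad\dist(X,B_{r/2})>2\ell(m-1).
\end{equation}
For $m=n$ and $u\le t_r$, the right-hand side is at most $2|X|\re^{-n}$.

By Duhamel's formula, $\|\alpha_t^L(A)-\beta_t(A)\|\le|t|\sup_{|u|\le|t|}\|[H_L-K,\beta_u(A)]\|$. Only the terms of $H_L-K$ that meet $B_r$ contribute. Those with $j>\ell$ have total norm at most $Cr^d\sum_{j>\ell}j^d\|\Phi_j\|$. Those with $j\le\ell$ are at distance greater than $r/2-2\ell\ge2\ell(n-1)$ from $B_{r/2}$, so they contribute at most $Cr^d\re^{-n}$ by~\eqref{eq:LR}. Since $t_r\le Cr$, the bound follows.

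Comparing two radii through a large supercell, we see that $\beta_t(A)$ converges in norm as $r\to\infty$. The limit is the infinite-volume dynamics $\alpha_t(A)$, and the bound passes to the limit.
\end{proof}

\section{Proof of Proposition~\ref{prop:rigid}: rigidity}\label{sec:rigid}

We replace $A$ by a local operator which does not depend on the supercell, has almost the same expectation, and has the ground states as approximate eigenvectors. A spectral projection of this operator then detects even a very small difference between two expectations.

\subsection{Filtered observables}

Let $f(t):=(2\pi n)^{-1/2}\re^{-t^2/(2n)}$. For a self-adjoint $G$-invariant $A\in\fA(B_{r/2})$, we set
\begin{equation}\label{eq:filter}
 \widetilde A:=\int_{\mathbb R}f(t)\beta_t(A)\,\rd t\in\cA_r,\qquad A^L:=\int_{\mathbb R}f(t)\alpha^L_t(A)\,\rd t .
\end{equation}
Both operators are self-adjoint, with norm at most $\|A\|$.

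\begin{lemma}\label{lem:filter}
Assume {\rm (A1)}. For $\|A\|\le1$ and $L\in\cL$ with $L>2r$, we have
\[
 \|\widetilde A-A^L\|\le\eta(r),\qquad\|(1-P_L)\widetilde AP_L\|\le\eta(r),\qquad|\omega_L(\widetilde A)-\omega_L(A)|\le\eta(r).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:LR} and from $\int_{|t|>t_r}f\le2\re^{-t_r^2/(2n)}=2\re^{-cn}$. If $u\in\Ran P_L$ is a normalized eigenvector of $H_L$ with eigenvalue $E$, then
\[
 (1-P_L)A^Lu=(1-P_L)\,\re^{-n(H_L-E)^2/2}Au
\]
has norm at most $\re^{-ng^2/2}$. Hence $\|(1-P_L)A^LP_L\|\le\sqrt k\,\re^{-ng^2/2}$, which gives the second bound. The third one holds because $\omega_L$ is stationary, so that $\omega_L(A^L)=\omega_L(A)$.
\end{proof}

\subsection{Matching approximate eigenvalues}

\begin{lemma}\label{lem:match}
Let $S\in\cA_r$ be self-adjoint, and let $\delta>0$. Let $u_1,\dots,u_k$ and $u_1',\dots,u_k'$ be unit vectors in the Fock spaces of two supercells of size larger than $2r$ (possibly the same). Assume that
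\[
 \|(S-\lambda_i)u_i\|\le\delta,\qquad\|(S-\lambda_i')u_i'\|\le\delta,
\]
where $\lambda_1\le\dots\le\lambda_k$ and $\lambda_1'\le\dots\le\lambda_k'$. Assume also that, for all projections $\Pi\in\cA_r$,
\begin{equation}\label{eq:match}
 \Big|\sum_{i=1}^k\langle u_i,\Pi u_i\rangle-\sum_{i=1}^k\langle u_i',\Pi u_i'\rangle\Big|<\frac12 .
\end{equation}
Then $|\lambda_j-\lambda_j'|\le4\sqrt k\,\delta$ for all $j$.
\end{lemma}

\begin{proof}
Suppose for instance that $\lambda_j'-\lambda_j>4\sqrt k\,\delta$. Let $\Pi\in\cA_r$ be the spectral projection of $S$ on $(-\infty,(\lambda_j+\lambda_j')/2]$. Chebyshev's inequality gives $\langle u_i,(1-\Pi)u_i\rangle\le1/(4k)$ for $i\le j$, and $\langle u_i',\Pi u_i'\rangle\le1/(4k)$ for $i\ge j$. The first sum in~\eqref{eq:match} is thus at least $j-1/4$, while the second one is at most $j-1+1/4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
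The states $\omega_L$ and $\omega_{L'}$ are $G$-invariant. Averaging $A$ over $G$ and taking real and imaginary parts, we may assume that $A$ is invariant and self-adjoint, with $\|A\|\le1$. Let $(u_i)$ be an orthonormal basis of $\Ran P_L$ made of eigenvectors of $P_L\widetilde AP_L$, with non-decreasing eigenvalues $\lambda_i$. By Lemma~\ref{lem:filter},
\[
 \|(\widetilde A-\lambda_i)u_i\|\le\eta(r),\qquad\Big|\frac1k\sum_i\lambda_i-\omega_L(A)\Big|\le\eta(r).
\]
We define $u_i'$ and $\lambda_i'$ in the same way for $L'$, with the \emph{same} operator $\widetilde A$. The hypothesis of the proposition is exactly~\eqref{eq:match}. Lemma~\ref{lem:match} gives $|\lambda_i-\lambda_i'|\le\eta(r)$ for all $i$, and we conclude by averaging over $i$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the convergence rates}\label{sec:rates}

There are four steps. The last one is only needed when $k\ge2$.

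\subsection*{Step 1: \textit{A coarse comparison on large balls}}

Let $\varepsilon>0$, and let $\kappa$ be given by (A2). Consider a periodic state $\rho$, and set $\Delta:=\rho(\Phi)-\Ip(\Phi)$. For $A\in\cA_r^1$ and $s=\pm\kappa r^{-q}$, we use $\rho$ as a trial state for $\Phi+sA$:
\[
 \Ip(\Phi)+\Delta+s\rho(A)\ge\Ip(\Phi+sA)\ge\Ip(\Phi)+s\,\omega(A)-\varepsilon|s| .
\]
Taking both signs, we obtain
\begin{equation}\label{eq:Peierls}
 |\rho(A)-\omega(A)|\le\varepsilon+\kappa^{-1}r^q\Delta .
\end{equation}
If $\rho$ is a minimizer, then $\Delta=0$, and $\rho=\omega$ since $\varepsilon$ is arbitrary and both states are $G$-invariant. Hence $\omega$ is the unique minimizer of~\eqref{eq:Iper}.

Now let $\rho_L$ be any translation-invariant state of the supercell with $\rho_L(P_L)=1$. By Lemma~\ref{lem:cut}, the associated periodic state has $\Delta\le C/L$. From~\eqref{eq:cut} and~\eqref{eq:Peierls}, we get
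\begin{equation}\label{eq:coarse0}
 \forall r<L/2,\ \forall A\in\cA_r^1,\quad|\rho_L(A)-\omega(A)|\le\varepsilon+\frac{Cr^q}{\kappa L}+\frac{4dr}L .
\end{equation}
This has two consequences. First, $\omega_L(A)\to\omega(A)$ along $\cL$ for every local $A$. Second, taking $\varepsilon=1/(16k)$, we find $0<c_0<1/2$ such that, for all such $\rho_L$,
\begin{equation}\label{eq:coarse}
 \forall r\le c_0L^{1/q},\ \forall A\in\cA_r^1,\quad|\rho_L(A)-\omega(A)|\le\frac1{8k}.
\end{equation}

\subsection*{Step 2: \textit{Convergence of the density matrices and of the mean energy}}

Let $r:=\lfloor c_0L^{1/q}\rfloor$, and let $L'\in\cL$ with $L'\ge L$. By~\eqref{eq:coarse}, the states $\omega_L$ and $\omega_{L'}$ differ by at most $1/(4k)$ on the projections of $\cA_r$. We apply Proposition~\ref{prop:rigid} and let $L'\to\infty$. This yields
\begin{equation}\label{eq:fine}
 \forall A\in\fA(B_{r/2}),\quad|\omega_L(A)-\omega(A)|\le\eta(r)\|A\| .
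\end{equation}
As $r$ is of order $L^{1/q}$, the quantity $\eta(r)$ has the decay claimed for $\epsilon_L$. Next, $L^{-d}\omega_L(H_L)=\sum_{j<L/2}\omega_L(\Phi_j)$ and $\Ip(\Phi)=\sum_j\omega(\Phi_j)$. Therefore
\begin{equation}\label{eq:mean}
 \Big|\frac1k\sum_{j=1}^kL^{-d}E_{L,j}-\Ip(\Phi)\Big|\le\eta(r)\|\Phi\|_0+2\sum_{j>r/2}\|\Phi_j\|,
\end{equation}
and the right-hand side is again bounded by a negligible function of $r$.

\subsection*{Step 3: \textit{Convergence of the Green functions}}

We apply Lemma~\ref{lem:LR} with the radius $r':=\lfloor r/2\rfloor$. For $A,A'\in\fA(B_{r'/2})$ and $|t|\le t_{r'}$, it allows us to replace both $\alpha^L_t(A)$ and $\alpha_t(A)$ by $\beta_t(A)$, up to $\eta(r)\|A\|$. The operator $A'\beta_t(A)$ belongs to $\fA(B_{r'})$, so~\eqref{eq:fine} applies to it. It remains to choose $c$ so small that $cL^{1/q}\le r'/2$ and $cL^{1/(2q)}\le t_{r'}$.

\subsection*{Step 4: \textit{The $k$ lowest eigenvalues are almost equal}}

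In view of~\eqref{eq:mean}, we only have to bound $E_{L,k}-E_{L,1}$. We will construct a local observable which acts on $\Ran P_L$ like $L^{-d}H_L$. We need the following fact.

\begin{lemma}\label{lem:matrix}
Let $M$ be a Hermitian $k\times k$ matrix, and let $M'=UMU^*$, where $U$ is unitary and $\|U-1\|\le1/4$. If $\|[M,M']\|\le\delta^3$ with $\delta>0$, then $\|M-M'\|\le(2k+3k^{3/2}\|M\|)\,\delta$.
\end{lemma}

\begin{proof}
We split the spectrum of $M$ into clusters, by cutting between consecutive eigenvalues that differ by more than $\delta$. Let $Q_a$ be the spectral projections of the clusters, and let $\mu_a$ be an eigenvalue in cluster $a$. Then $\|M-\sum_a\mu_aQ_a\|\le k\delta$. Fix $Q=Q_a$, and set $Q'=UQU^*$. Writing matrix elements in an eigenbasis of $M$, we see that $\|[Q,X]\|_{\rm HS}\le\delta^{-1}\|[M,X]\|_{\rm HS}$ for every $X$. The same holds for $Q'$ and $M'$. Hence
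\[
 \|[Q,Q']\|\le\delta^{-2}\|[M,M']\|_{\rm HS}\le\sqrt k\,\delta .
\]
The difference $D=Q-Q'$ satisfies $\|D\|\le1/2$ and $D-D^3=Q[Q',Q]+[Q,Q']Q'$. Thus $\frac34\|D\|\le2\sqrt k\,\delta$, so that $\|D\|\le3\sqrt k\,\delta$. The result follows by summing over the clusters.
\end{proof}

Let $N:=26^{dk}$, and take now $r:=\lfloor c_0L^{1/q}/(4N)\rfloor$. Since $L\le Cr^q$, powers of $L$ can be absorbed in $\eta(r)$. Let $T_1,\dots,T_d$ be the restrictions to $\Ran P_L$ of the unitaries implementing the unit translations $e_1,\dots,e_d$. The pigeonhole principle, applied to the $dk$ eigenvalues of the operators $T_i^{3r}$, provides a multiple $m$ of $3r$ such that
\[
 3r\le m\le3Nr\qquad\text{and}\qquad\|T_i^m-1\|\le1/4\quad\text{for all }i .
\]
We take $A:=\sum_{j\le r/2}\Phi_j$ in~\eqref{eq:filter}, and we let $M_x$ be the operator $P_L\tau_x(\widetilde A)P_L$ on $\Ran P_L$. The operators $\widetilde A$ and $\tau_{me_i}\widetilde A$ have disjoint supports, so they commute. By Lemma~\ref{lem:filter}, they leave $\Ran P_L$ invariant up to $\eta(r)$. Hence $\|[M_0,M_{me_i}]\|\le\eta(r)$. Lemma~\ref{lem:matrix} and translation invariance then give
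\begin{equation}\label{eq:periodic}
 \forall x,\ \forall i,\quad\|M_{x+me_i}-M_x\|\le\eta(r).
\end{equation}
We introduce the local observable
\[
 S:=\frac1{m^d}\sum_{x\in\{0,\dots,m-1\}^d}\tau_x\widetilde A\ \in\ \cA_{m+r},\qquad\text{where }m+r\le c_0L^{1/q}.
\]
By~\eqref{eq:periodic}, a unit translation changes $P_LSP_L$ by at most $\eta(r)$. So $P_LSP_L$ is within $dL\,\eta(r)$ of its average over all translations, which is $L^{-d}\sum_{x\in\Lambda_L}M_x$. In this sum, we can replace $\widetilde A$ by $A^L$, by Lemma~\ref{lem:filter}. Moreover, $L^{-d}\sum_x\tau_xA$ differs from $L^{-d}H_L$ by at most $\sum_{j>r/2}\|\Phi_j\|$, and $H_L$ is invariant under $\alpha^L_t$. Using also $\|(1-P_L)SP_L\|\le\eta(r)$, we arrive at
\[
 \left\|(S-L^{-d}H_L)P_L\right\|\le\eta(r).
\]
Finally, let $u,u'\in\Ran P_L$ be normalized joint eigenvectors of $H_L$ and of the translations, with energies $E_{L,1}$ and $E_{L,k}$. They define translation-invariant states. By~\eqref{eq:coarse}, these states differ by less than $1/2$ on the projections of $\cA_{m+r}$. Lemma~\ref{lem:match}, with a single vector on each side, gives $L^{-d}(E_{L,k}-E_{L,1})\le\eta(r)$. This completes the proof of Theorem~\ref{th:main}.\qed

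\section{Proofs for stable gaps}\label{sec:stable}

\subsection{A second-order estimate}

\begin{lemma}\label{lem:second}
Let $2r<L$, $A\in\cA^1_r$ and $V=\sum_x\sigma_x\tau_xA$ with $\sigma_x\in[-1,1]$. Assume that, for all $t$ between $0$ and $s$, the operator $H_L+tV$ has a gap at least $g$ above its $k$ lowest eigenvalues. Let $\overline E(t)$ be the mean of these eigenvalues. Then
\[
 \left|\overline E(s)-\overline E(0)-s\,\omega_L(V)\right|\le CL^dr^{2d}s^2 .
\]
\end{lemma}

\begin{proof}
The function $\overline E$ is smooth, and $\overline E{}'(0)=\omega_L(V)$. Let $E_i$ be the eigenvalues of $H_L+tV$, let $V_{ij}$ be the matrix of $V$ in an eigenbasis, and let $P$ be the projection on the first $k$ eigenvectors. We have
\[
 \overline E{}''(t)=-\frac2k\sum_{i\le k<j}\frac{|V_{ij}|^2}{E_j-E_i},\qquad
 \Tr\big(P\,[V,[H_L+tV,V]]\big)=2\sum_{i\le k<j}(E_j-E_i)|V_{ij}|^2 .
\]
The double commutator does not depend on $t$, so that $|\overline E{}''(t)|\le g^{-2}\|[V,[H_L,V]]\|$. A term $\tau_x\Phi_j$ meets at most $(2r+2j+1)^d$ terms of $V$. Its commutator with $V$ is supported in $x+B_{j+2r}$, and meets at most $(6r+2j+1)^d$ terms of $V$. Therefore
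\[
 \|[V,[H_L,V]]\|\le4\cdot45^d\,\|\Phi\|_{2d}\,L^dr^{2d},
\]
and Taylor's formula concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable} and Corollary~\ref{cor:phase}}

By a diagonal argument, $\omega_L$ converges to a periodic state $\omega$ along a subsequence of $\cL$. Let $A\in\cA_r^1$ and $|s|\le\kappa_0r^{-p}$. We apply Lemma~\ref{lem:second} with $\sigma_x=1$, divide by $L^d$, and let $L\to\infty$ along this subsequence. Using~\eqref{eq:crude} for $\Phi$ and for $\Phi+sA$, we obtain
\[
 \left|\Ip(\Phi+sA)-\Ip(\Phi)-s\,\omega(A)\right|\le Cr^{2d}s^2 .
\]
This is (A2), with $q=\max(p,2d)$ and $\kappa=\min(\kappa_0,\varepsilon/C)$. Proposition~\ref{prop:stable} is proved.

If $\Phi$ is interior to $\cG_{k,n}$, then $\Phi+\Psi\in\cG_{k,n}$ whenever $\|\Psi\|_p\le\kappa_0$, for some $p$ and $\kappa_0$. The interaction $sA$ has norm $\|sA\|_p\le|s|r^p$. So the gap is stable, once the sizes smaller than $n$ are discarded, and Theorem~\ref{th:main} applies.

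Each $\cG_{k,n}$ is closed, because the eigenvalues of $H_L$ are continuous in $\Phi$. Its boundary is therefore nowhere dense, and the union of all these boundaries is meagre. An interaction which satisfies (A1) belongs to some $\cG_{k,n}$. If it lies outside this meagre set, it is interior to $\cG_{k,n}$. This proves Corollary~\ref{cor:phase}.\qed

\subsection{Proof of Theorem~\ref{th:TQO}}

Theorem~\ref{th:main} applies by Proposition~\ref{prop:stable}. It gives the bound on $E_{L,k}-E_{L,1}$, since $L^d\epsilon_L$ has the same type of decay as $\epsilon_L$.

Let $r:=\lfloor c_1L^{1/q}\rfloor$, where $c_1\le c_0$ will be chosen below, and let $\Pi\in\cA_r$ be a projection. We set
\[
 X_x:=P_L\tau_x(\Pi)P_L-\omega_L(\Pi)P_L .
\]
Given a unit vector $u\in\Ran P_L$, we choose signs $\sigma_x$ such that $\sigma_x\langle u,X_xu\rangle\le0$. We put $V=\sum_x\sigma_x\tau_x\Pi$ and $s=\kappa r^{-q}$, with $0<\kappa\le\min(1,\kappa_0)$. By Lemma~\ref{lem:cut}, the $k$ lowest eigenvalues of $H_L$ lie in an interval of length $C$, and so do those of $H_L+sV$. Using $u$ as a trial vector, we get
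\[
 \overline E(s)\le\overline E(0)+s\langle u,Vu\rangle+C=\overline E(0)+s\,\omega_L(V)-s\sum_x|\langle u,X_xu\rangle|+C .
\]
Strong stability allows us to apply Lemma~\ref{lem:second}. Together with the last inequality, it gives
\begin{equation}\label{eq:signs}
 \frac1{L^d}\sum_x|\langle u,X_xu\rangle|\le C\Big(\frac1{sL^d}+r^{2d}s\Big)\le C\Big(\frac{c_1^q}\kappa+\kappa\Big).
\end{equation}
By polarization, there is a set $F$ of at most $k^2$ unit vectors of $\Ran P_L$ such that $\|X\|\le C\sum_{u\in F}|\langle u,Xu\rangle|$ for all Hermitian $X$ on $\Ran P_L$, where $C$ depends only on $k$. The operators $X_x$ are unitarily equivalent, so they have the same norm. We sum~\eqref{eq:signs} over $u\in F$, and choose $\kappa$, then $c_1$, small enough. This gives $\|X_0\|\le1/8$. Hence any two unit vectors of $\Ran P_L$ have expectations that differ by at most $1/4$ on every projection of $\cA_r$.

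Let now $A\in\fA(B_{r/2})$ be invariant and self-adjoint, with $\|A\|\le1$. The eigenvectors of $P_L\widetilde AP_L$ in $\Ran P_L$ are approximate eigenvectors of $\widetilde A$, by Lemma~\ref{lem:filter}. We apply Lemma~\ref{lem:match}, with a single vector on each side, to those with the smallest and the largest eigenvalue. We find that
\[
 \|P_L\widetilde AP_L-\omega_L(\widetilde A)P_L\|\le\eta(r).
\]
On the other hand, $\|P_L(\alpha_t^L(A)-A)P_L\|\le2|t|(E_{L,k}-E_{L,1})$, so that
\[
 \|P_L(A^L-A)P_L\|\le2\sqrt n\,(E_{L,k}-E_{L,1})\le\eta(r).
\]
Lemma~\ref{lem:filter} and~\eqref{eq:fine} now give $\|P_LAP_L-\omega(A)P_L\|\le\eta(r)$. The general case follows by taking real and imaginary parts.\qed

\section{Examples}\label{sec:examples}

We end with two illustrations of the assumptions. They are not used in the proofs above.

\paragraph{Verifying (A2).}
Suppose that the terms of the Hamiltonian are commuting projections of bounded range, all annihilated by a periodic state $\omega$. Let $R$ be the projection on the common kernel of the terms in $B_{r+r_0}$, where $r_0$ is fixed. Assume that $RAR=\omega(A)R$ for all $r$ and all $A\in\cA_r$. This is the case for atomic insulators and for the toric code~\cite{BHM}. A periodic state $\rho$ with energy per cell $\Delta$ satisfies $\rho(1-R)\le Cr^d\Delta$, hence $|\rho(A)-\omega(A)|\le C(r^d\Delta)^{1/2}$ for $A\in\cA_r^1$. Minimizing over $\Delta$, we obtain
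\[
 s\,\omega(A)-Cr^ds^2\le\Ip(\Phi+sA)\le s\,\omega(A),
\]
which is (A2) with $q=d$. Further examples come from Proposition~\ref{prop:stable} and the stability theorem of~\cite{MZ}, which allows perturbations with polynomial tails. The point of Theorem~\ref{th:main} is that it does not require such a reference model to exist.

\paragraph{The gap of the supercells cannot be omitted.}
In the mean-field setting of~\cite{GL}, it is enough to assume that the infinite crystal is an insulator. This is false for many-body systems. Consider the toric code on $\Z^2$ with the sign of the vertex terms reversed,
\[
 H_L=\sum_vA_v-\sum_pB_p ,
\]
where $A_v$ and $B_p$ are the usual vertex and plaquette operators. The infinite system is unitarily equivalent to the toric code on every box. It is gapped, has $\Ip=-2$, and satisfies (A2) by the previous paragraph. On a supercell, however, $\prod_vA_v=1$. If $L$ is odd, at least one vertex must have $A_v=+1$, and
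\[
 L^{-2}E_{L,1}-\Ip=2L^{-2}.
\]
The lowest eigenvalue is then separated from the next one by a gap equal to $4$, but its multiplicity is $4L^2$. Thus (A1) fails for odd sizes only because $k$ is unbounded, and the convergence is algebraic.

\end{document}
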